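\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\arith}{\mathrm{arith}}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A shorter verification that $M_{23}$ is a Galois group over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jackson, Lee, Poonen, Pries, and Zhang found a polynomial $F(T,V)$ whose splitting field is a regular $M_{23}$-extension of $\Q(t)$.
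We shorten the deduction of this fact from their machine computations: one discriminant inequality gives the ramification, and one inequality from the Hasse--Weil bound gives the group.
We also prove, by counting zeros and poles, that the group is $M_{23}$ if and only if $58$ consecutive terms vanish in one of two explicit power series.
This falls short of an independent simpler proof.
The first argument still depends on their polynomial and their computations, and we have not evaluated the series in the second.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The inverse Galois problem}

It is unknown whether every finite group is a Galois group over $\Q$.
Among the sporadic simple groups, the last to be settled was the Mathieu group $M_{23}$, in August 2026.

\begin{theorem}[\cite{HJLPPZ}]
\label{T:Q}
Some Galois extension of $\Q$ has group $M_{23}$.
\end{theorem}

\subsection{Regular Galois extensions}

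Call a finite extension $L/\Q(t)$ \textbf{regular} if $\Q$ is algebraically closed in $L$.
Hilbert's irreducibility theorem reduces Theorem~\ref{T:Q} to the next statement.

\begin{theorem}[\cite{HJLPPZ}]
\label{T:Qt}
Some regular Galois extension of $\Q(t)$ has group $M_{23}$.
\end{theorem}

\subsection{Previous work}

The only proof of Theorem~\ref{T:Qt} known to us is that of \cite{HJLPPZ}.
There a numerical Belyi map computation suggests a polynomial $F \in \Z[T,V]$, which is then verified exactly.
The ramification is obtained from the singularities of the curve $F=0$.
The group is identified by comparing a character sum over a large finite field with two intervals, one for $M_{23}$ and one for $A_{23}$, both derived from Artin $L$-functions.

The following work is also close to this note.
\begin{itemize}
\item
Elkies \cite{Elkies} had the idea of excluding $A_{23}$ by counting points on the curve of $5$-element sets of roots.
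Barth and Wenz \cite{BW} applied it to other groups, and \cite[Appendix~A]{HJLPPZ} refines it.
We return to the unrefined form, observing that it is already strong enough for the count recorded in \cite{HJLPPZ}.
\item
As reported in \cite{HJLPPZ}, the first explicit equation of bidegree $(4,23)$ for the cover is due to Le~Lay.
\item
Bounding a Galois group by testing an invariant of a subgroup for rationality is Stauduhar's method \cite{Stauduhar}.
Testing rationality by a gap in a power series is standard in the factorization of bivariate polynomials; see \cite{Lecerf}.
Appendix~\ref{A:series} combines these two ideas.
\end{itemize}

\subsection{Outline of the argument}

\begin{enumerate}[\upshape 1.]
\item
We read off the local monodromy of $F$ by comparing the order of vanishing of its discriminant with the number of points in each fiber.
\item
Given the local monodromy, Theorem~\ref{T:Qt} follows once the geometric monodromy group is known not to be $5$-transitive.
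\item
If that group were $5$-transitive, the curves of $4$-element and of $5$-element sets of roots would have nearly the same number of points modulo a large prime.
They do not.
\end{enumerate}

This argument uses no Artin $L$-functions or conductors, no embedding of one permutation representation in another, and no estimate for the case of $M_{23}$ itself.
It also needs no separate smoothness check above the branch points.

\subsection{Limitations}

We obtain Theorem~\ref{T:Qt} at full strength, but only the deduction is simpler.
The polynomial $F$ and the four finite computations (C1)--(C4) in Section~\ref{S:M23} are taken from \cite{HJLPPZ}, and we have not repeated them.
They carry much of the difficulty: finding $F$ is the main discovery of that paper, and (C4) took $40$ CPU-hours.

Appendix~\ref{A:series} proves that a different finite check would replace (C3), (C4), the specialization theorem, and the Hasse--Weil bound all at once.
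Since we have not performed that check, the appendix is a criterion and not a second proof of Theorem~\ref{T:Qt}.

\section{Monodromy of a polynomial}

Let $F \in \Z[T,V]$ have degree $d$ in $T$ and degree $n$ in $V$, with $\disc_V F \ne 0$.
We regard $F$ as a form on $\PP^1 \times \PP^1$.
Thus roots are counted in $\PP^1$, and $\disc_V F$ is a binary form of degree $d(2n-2)$.
Write $G_\arith$ and $G_\geom$ for the Galois groups of $F(t,V)$ over $\Q(t)$ and $\Qbar(t)$.
The latter is also the group over $\C(t)$.
We have $G_\geom \lhd G_\arith \le S_n$, and the splitting field over $\Q(t)$ is regular exactly when the two groups coincide.

\subsection{Local monodromy}

By Puiseux's theorem, the Galois group of a separable polynomial over $\C((s))$ is cyclic.
A generator is called the \textbf{local monodromy}.
Its cycle lengths are the degrees of the irreducible factors.

\begin{lemma}
\label{L:local}
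Let $f \in \C[[s]][V]$ be monic and separable of degree $n$.
Suppose that $f \bmod s$ has $c$ distinct roots, with multiplicities $m_1,\ldots,m_c$.
\begin{enumerate}[\upshape (a)]
\item If $\ord_s \disc f = n-c$, then the local monodromy has cycle lengths $m_1,\ldots,m_c$.
\item If $c=n-1$ and $\ord_s \disc f$ is even, then the local monodromy is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Hensel's lemma gives $f=f_1 \cdots f_c$ with $f_i$ monic and $f_i \equiv (V-a_i)^{m_i} \pmod{s}$, for distinct $a_i \in \C$.
The resultant of two different $f_i$ is a unit, so $\ord_s \disc f = \sum_i \ord_s \disc f_i$.

(a) Suppose that $f_i$ has $r_i$ monic irreducible factors.
The roots of a factor of degree $m$ lie in $a_i + s^{1/m}\C[[s^{1/m}]]$, so its discriminant has order at least $m(m-1)/m = m-1$.
The resultant of any two of the factors is divisible by $s$, and it enters $\disc f_i$ squared.
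Hence
\[
   \ord_s \disc f_i \ge (m_i - r_i) + r_i(r_i-1) = (m_i-1) + (r_i-1)^2 .
\]
Summing gives $n-c \ge n-c + \sum_i (r_i-1)^2$, so every $f_i$ is irreducible.

(b) The only nonlinear $f_i$ is quadratic.
Its discriminant has even order, so it is a square in $\C((s))$.
\end{proof}

The lemma applies to $F$ at any point of the $T$-line.
Indeed, a fractional linear change of $V$ makes the leading coefficient a unit there, and changes the discriminant only by a nonzero constant.

\subsection{Reduction modulo a prime}

We use the following case of Grothendieck's specialization theorem \cite[Expos\'e~XIII, \S2]{SGA1}.

\begin{theorem}
\label{T:specialization}
Let $p>n$ be prime.
Suppose that $\disc_V F$ is nonzero modulo $p$, and that its distinct zeros in $\PP^1(\Qbar)$ stay distinct modulo a prime above $p$.
Then the Galois group of $F \bmod p$ over $\overline{\F}_p(t)$ is conjugate in $S_n$ to $G_\geom$.
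Inertia generators at a zero of the discriminant and at its reduction have the same cycle type.
\end{theorem}

The hypotheses say that $F=0$ is a finite \'etale cover of the complement of a finite \'etale divisor in $\PP^1_{\Z_p}$, and they force its monodromy group to have order prime to $p$.

We also use the Hasse--Weil bound \cite{Weil}: a smooth projective geometrically connected curve $C$ of genus $g$ over $\F_p$ satisfies
\[
   \bigl| \#C(\F_p) - (p+1) \bigr| \le 2g\sqrt{p}.
\]

\section{The Mathieu group $M_{23}$}
\label{S:M23}

\subsection{Recognizing the group}

Up to conjugacy, $S_{23}$ has seven transitive subgroups \cite{Hulpke}.
Four lie in $\AGL_1(\F_{23})$, and the others are $M_{23}$, $A_{23}$, and $S_{23}$.

\begin{lemma}
\label{L:group}
Let $H \lhd G \le S_{23}$.
Suppose that $H$ contains a $23$-cycle and an element of cycle type $1^7 2^8$, and that $H$ is not $5$-transitive.
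Then $H=G \simeq M_{23}$.
\end{lemma}

\begin{proof}
Both groups are transitive.
A nontrivial element of $\AGL_1(\F_{23})$ fixes at most one point, while $A_{23}$ and $S_{23}$ are $5$-transitive.
So $H \simeq M_{23}$.
Neither $A_{23}$ nor $S_{23}$ has such a normal subgroup, so $G=H$.
\end{proof}

\subsection{The polynomial}

From now on, $F$ is the polynomial of \cite[\S3.4]{HJLPPZ}, for which $(d,n)=(4,23)$.
Its coefficients have up to $63$ digits and are not reproduced here.
The code accompanying that paper is at \url{https://github.com/shaowuz/m23isgalois}.
Let $p$ be the prime $411000011$.
The following exact computations are reported in \cite[\S\S3.5--3.6]{HJLPPZ}.

\begin{enumerate}[\upshape (C1)]
\item
$\disc_V F = e\,T^8 (T^2+23)^{22} h^2$, where $e$ is a nonzero integer and $h \in \Z[T]$ is irreducible of degree $62$.
\item
$F(0,V)$ has seven simple roots and eight double roots.
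Each of $F(\pm\sqrt{-23},V)$ has a single root.
If $h(\beta)=0$, then $F(\beta,V)$ has $22$ distinct roots.
\item
The prime $p$ does not divide $e$, and $T(T^2+23)h$ has $65$ distinct zeros modulo $p$.
\end{enumerate}

\subsection{Verification of ramification}

\begin{proposition}
\label{P:ramification}
The local monodromy of $F$ has cycle type $1^7 2^8$ at $0$, is a $23$-cycle at $\pm\sqrt{-23}$, and is trivial elsewhere.
\end{proposition}

\begin{proof}
By (C1) and (C2), Lemma~\ref{L:local}(a) applies at $0$, where $n-c=23-15=8$.
It also applies at $\pm\sqrt{-23}$, where $n-c=22$.
Lemma~\ref{L:local}(b) applies at the roots of $h$.
Since $8+44+124 = 176 = d(2n-2)$, the discriminant has no other zero, even at $\infty$.
\end{proof}

\subsection{Verification of the Galois group}

Let $U = \PP^1_{\F_p} - \{0,\pm\sqrt{-23}\}$.
By (C3), Theorem~\ref{T:specialization} applies to $F$ and $p$.
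With Proposition~\ref{P:ramification}, it shows that the normalization of the curve $F=0$ over $\F_p$ is \'etale of degree $23$ above $U$.

For $r \in \{4,5\}$, let $Z_r \to U$ be the finite \'etale cover whose geometric fibers consist of the $r$-element subsets of the fibers of that degree~$23$ cover.
Its degree is $n_r = \binom{23}{r}$, so $n_4=8855$ and $n_5=33649$.
Let $\chi_r(\sigma)$ be the number of $r$-element subsets preserved by $\sigma \in S_{23}$.
Then $\#Z_r(\F_p) = \sum_{x \in U(\F_p)} \chi_r(\Frob_x)$.
The last computation that we need is reported in \cite[\S A.3]{HJLPPZ}:

\begin{enumerate}[\upshape (C1)]
\setcounter{enumi}{3}
\item
$\displaystyle \sum_{x \in U(\F_p)} (\chi_5-\chi_4)(\Frob_x) = 411207463$.
\end{enumerate}

\begin{proposition}
\label{P:not5}
The group $G_\geom$ is not $5$-transitive.
\end{proposition}

\begin{proof}
Suppose that it is.
By Theorem~\ref{T:specialization}, both $Z_4$ and $Z_5$ are then geometrically connected.
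Let $g_r$ be the genus of the smooth completion of $Z_r$.
This curve is tamely ramified over at most three points of $\PP^1$, with ramification indices dividing $2$, $23$, $23$ respectively.
The Riemann--Hurwitz formula gives
\[
   2g_r - 2 \le n_r\Bigl(-2 + \frac12 + \frac{22}{23} + \frac{22}{23}\Bigr) = \frac{19}{46}\, n_r .
\]
Since $n_4+n_5 = 42504 = 46 \cdot 924$, we get $2g_4+2g_5 \le 19 \cdot 924 + 4 = 17560$.

Completing $Z_4$ adds at most $3n_4 = 26565$ points, and $\sqrt{p} < 20274$.
The Hasse--Weil bound therefore yields
\begin{align*}
   \#Z_5(\F_p) - \#Z_4(\F_p)
   &\le \bigl(p+1+2g_5\sqrt{p}\bigr) - \bigl(p+1-2g_4\sqrt{p} - 26565\bigr) \\
   &\le 17560 \cdot 20274 + 26565 \\
   &= 356038005 .
\end{align*}
By (C4), the left side is $411207463$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:Qt} and~\ref{T:Q}]
By Propositions~\ref{P:ramification} and~\ref{P:not5}, Lemma~\ref{L:group} applies to $G_\geom \lhd G_\arith$.
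So $G_\geom = G_\arith \simeq M_{23}$, and the splitting field of $F(t,V)$ over $\Q(t)$ is regular with this group.
Hilbert's irreducibility theorem supplies a specialization $t \in \Q$ with the same group.
\end{proof}

\appendix

\section{A power series criterion}
\label{A:series}

This appendix uses only (C1) and the parts of (C2) concerning $0$ and $\pm\sqrt{-23}$.
By the proof of Proposition~\ref{P:ramification}, these already put a $23$-cycle and an element of type $1^7 2^8$ in $G_\geom$.

\subsection{Two power series}

Move the branch point $\sqrt{-23}$ to $u=0$ by setting
\[
   f(u,V) = (1-u)^4 \, F\Bigl( \sqrt{-23}\,\frac{1+u}{1-u},\, V \Bigr) \in \C[u,V].
\]
After a fractional linear change of $V$ if necessary, the coefficient of $V^{23}$ is nonzero at $u=0$.
Let $z^{23}=u$ and $\zeta = e^{2\pi i/23}$, and normalize the valuation on $\C((z))$ by $\ord u = 1$.
Because the local monodromy is a $23$-cycle, there is a single series $v \in \C[[z]]$ such that the roots of $f$ are
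\[
   v_j = v(\zeta^j z), \qquad j \in \Z/23\Z .
\]
With this labeling, $G_\geom$ contains the translation $j \mapsto j+1$.

The polynomial $x^{23}-1$ has exactly two divisors of degree $11$ over $\F_2$.
They generate the two cyclic binary Golay codes.
In each code, the supports of the $253$ words of weight $7$ are the blocks of a Steiner system $S(4,7,23)$.
Conversely, the blocks of any $S(4,7,23)$ are the words of weight $7$ in the Golay code that they span \cite[Chapter~20]{MS}.
So exactly two such systems on $\Z/23\Z$ are invariant under translation.

Choose one of them.
Let $\calI$ be the set of ordered $5$-tuples of distinct points that lie in a common block.
Define
\[
   f_j(X) = \frac{f(u,X)}{X-v_j}, \qquad
   \Psi = \sum_{(j_1,\ldots,j_5) \in \calI} f_{j_1}(X_1) \cdots f_{j_5}(X_5).
\]
The substitution $z \mapsto \zeta z$ fixes $\Psi$.
Hence $\Psi = \sum_{m \ge 0} \Psi_m u^m$, where each $\Psi_m \in \C[X_1,\ldots,X_5]$ has degree at most $22$ in each variable.

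\subsection{The criterion}

\begin{proposition}
\label{P:gap}
The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $G_\geom = G_\arith \simeq M_{23}$.
\item For one of the two Steiner systems, $\Psi_{21} = \Psi_{22} = \cdots = \Psi_{78} = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L = \C(u,v_0,\ldots,v_{22}) \subset \C((z))$, and let $G = G_\geom$ be its Galois group over $\C(u)$.

Assume (i).
Then $G$ preserves a system $S(4,7,23)$.
This is one of our two systems, because $G$ contains the translations.
For that system, the coefficients of $\Psi$ as a polynomial in $X_1,\ldots,X_5$ are fixed by $G$, so they lie in $\C(u)$.

Extend each valuation $w$ of $L/\C$ to polynomials by taking the minimum over the coefficients.
Gauss's lemma gives $w(f_j) = w(f) - w(X-v_j) \ge w(f)$, so $w(\Psi) \ge 5w(f)$.
Thus the coefficients of $\Psi$ have no finite pole, and have a pole of order at most $20$ at $u=\infty$.
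They are polynomials in $u$ of degree at most $20$, which proves (ii).

Now assume (ii).
Put $E = \sum_{m \le 20} \Psi_m u^m$, so that $E \equiv \Psi \pmod{u^{79}}$.
Write $f' = \partial f/\partial V$.
For any $5$-tuple $J=(j_1,\ldots,j_5)$ of distinct points, define elements of $L \cap \C[[z]]$ by
\[
   a_J = E(u,v_{j_1},\ldots,v_{j_5}), \qquad b_J = f'(u,v_{j_1}) \cdots f'(u,v_{j_5}).
\]
For $\sigma \in G$, we have $\sigma a_J = a_{\sigma J}$ and $\sigma b_J = b_{\sigma J}$.
The value $f_j(v_k)$ is $f'(u,v_j)$ if $k=j$, and is $0$ otherwise.
Evaluating $\Psi$ at $(v_{j_1},\ldots,v_{j_5})$ therefore gives
\begin{equation}
\label{E:approx}
   a_J \equiv
   \begin{cases}
      b_J \pmod{u^{79}} & \text{if } J \in \calI, \\
      0 \pmod{u^{79}} & \text{if } J \notin \calI.
   \end{cases}
\end{equation}

We claim that $\phi_J = a_J(a_J-b_J)$ is zero.
By \eqref{E:approx}, every $G$-conjugate of $\phi_J$ is divisible by $u^{79}$ in $\C[[z]]$.
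The group $G$ permutes the places of $L$ above $u=0$ transitively, so $\phi_J/u^{79}$ is regular at all of them.
Since $u$ has degree $|G|$ on the curve with function field $L$, a nonzero $\phi_J$ would have at least $79|G|$ zeros, counted with multiplicity.

On the other hand, $\phi_J$ is a polynomial of degree at most $40$ in $u$ and at most $44$ in each of five roots $v_j$.
Each $v_j$ has degree
\[
   [L:\C(v_j)] = [L:\C(u,v_j)] \, [\C(u,v_j):\C(v_j)] \le \frac{|G|}{23} \cdot 4 .
\]
So the number of poles of $\phi_J$ is at most
\[
   \Bigl( 40 + 5 \cdot 44 \cdot \frac{4}{23} \Bigr) |G| = \frac{1800}{23}\,|G| < 79|G| .
\]
This proves the claim, so each $a_J$ equals $0$ or $b_J$.

The $23$ elements $f'(u,v_j)$ are conjugate over $\C((u))$, and their product has order $22$ by (C1).
Hence $\ord b_J = 5 \cdot 22/23 < 79$, so $b_J \not\equiv 0 \pmod{u^{79}}$.
Comparing with \eqref{E:approx} shows that $\calI = \{J : a_J = b_J\}$.
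This set is stable under $G$.
It accounts for $253\binom{7}{5} = 5313$ of the $33649$ subsets of size $5$, so $G$ is not $5$-transitive.
Lemma~\ref{L:group} now gives (i).
\end{proof}

\begin{remark}
Section~\ref{S:M23} establishes (i), so (ii) is true.
That deduction passes through (C4), however.
To obtain a proof of Theorem~\ref{T:Qt} without the point count, one would have to verify (ii) directly from $v \bmod u^{79}$.
\end{remark}

\section*{Use of AI}

This note was written by an AI system without access to computer algebra.
The only machine results about $F$ that it uses are (C1)--(C4), quoted from \cite{HJLPPZ}.

\begin{thebibliography}{HJLPPZ26}

\bibitem[BW19]{BW}
D.~Barth and A.~Wenz,
\emph{On Elkies' method for bounding the transitivity degree of Galois groups},
arXiv:1905.05624.

\bibitem[Elk13]{Elkies}
N.~D. Elkies,
\emph{The complex polynomials $P(x)$ with $\mathrm{Gal}(P(x)-t) \cong M_{23}$},
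ANTS X, Open Book Ser. \textbf{1} (2013), 359--367.

\bibitem[HJLPPZ26]{HJLPPZ}
X.~Huang, B.~Jackson, K.-H. Lee, B.~Poonen, R.~Pries, and S.~Zhang,
\emph{The Mathieu group $M_{23}$ is a Galois group over $\Q$},
arXiv:2608.08538, version of October 4, 2026.

\bibitem[Hul05]{Hulpke}
A.~Hulpke,
\emph{Constructing transitive permutation groups},
J. Symbolic Comput. \textbf{39} (2005), 1--30.

\bibitem[Lec06]{Lecerf}
G.~Lecerf,
\emph{Sharp precision in Hensel lifting for bivariate polynomial factorization},
Math. Comp. \textbf{75} (2006), 921--933.

\bibitem[MS77]{MS}
F.~J. MacWilliams and N.~J.~A. Sloane,
\emph{The theory of error-correcting codes},
North-Holland, 1977.

\bibitem[SGA1]{SGA1}
A.~Grothendieck,
\emph{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Sta73]{Stauduhar}
R.~P. Stauduhar,
\emph{The determination of Galois groups},
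Math. Comp. \textbf{27} (1973), 981--996.

\bibitem[Wei48]{Weil}
A.~Weil,
\emph{Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent},
Hermann, 1948.

\end{thebibliography}

\end{document}
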